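# Exact multifractal dimensions in quantum maps with intermediate statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute multifractal exponents of the random intermediate map with parameter $\gamma=a/b$, for every $b\ge2$, along the matrix sizes associated with semi-Poisson statistics. We prove that the averaged eigenvector moments have dimensions $D_q=1-q/b$, with no correction, for $0\le q\le1$. This law was previously known as a numerical approximation. We also prove that the local density of states of the open map changes log-normally from scale to scale, with exponents $q(1-q)/b$ for all real $q$. The argument is nonperturbative. It rests on the fact that flux enters an absorbing region through a single channel.

---

Wave functions at the border between localization and ergodicity are multifractal, and the corresponding levels have statistics between those of Poisson and of Random Matrix Theory. This occurs at Anderson transitions [1] and in pseudo-integrable systems [2]. The exponents are seldom known exactly. Parabolic spectra have been derived for Dirac fermions in a random gauge field [3] and proposed for the quantum Hall transition [4], but most critical models are understood only numerically or in perturbation theory.

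One of the simplest such models is the quantized interval-exchange map of Ref. [5], in the random version of Ref. [6]. For $\gamma=a/b$ its level compressibility was found to be $\chi=1/b$ [5–7]. Martin, Giraud and Georgeot [8] observed numerically that $D_q\approx1-q/b$ around $q=0$, and supported this by interpolating from a conjectured relation between $D_2$ and $\chi$ [9]. Larger computations confirmed a wide linear regime [10]. Bogomolny and Giraud conjectured that $D_1=1-\chi$ [11], and computed $D_q$ perturbatively in the related Ruijsenaars–Schneider ensemble [11,12]. To our knowledge, no derivation of $D_q$ at fixed $b$ has been published.

Here we show that the linear law is exact on a whole interval of $q$, however strong the multifractality. We first state the results. We then study the flux in the open map, deduce the law of the local density of states, and finally return to the eigenvectors.

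The ensemble consists of the $N\times N$ unitary matrices

$$
U_{pp'}=u_pS_{pp'},\qquad S_{pp'}=\frac1N\,\frac{1-e^{2i\pi N\gamma}}{1-e^{2i\pi(p-p'+N\gamma)/N}},\tag{1}
$$

where the phases $u_p$ are independent and uniform on the unit circle. We fix $\gamma=a/b$ with $b\ge2$ and let $N\to\infty$ with $aN\equiv\pm1 \pmod b$. This is the semi-Poisson case of Ref. [6]. For $b=2,3,4,6$ it includes every $N$ coprime to $b$. Brackets denote the average over the phases and over all normalized eigenvectors $\Psi$, and we write

$$
\nu=1/b,\qquad \kappa=e^{2i\pi\nu},\qquad \Delta_q=q(1-q)/b .
$$

**Theorem 1.** *For every $b\ge2$ and $0\le q\le1$,*

$$
\Big\langle\sum_p|\Psi_p|^{2q}\Big\rangle=N^{(1-q)(1-q/b)+o(1)} .\tag{2}
$$

*Thus $D_q=1-q/b$ for $0\le q<1$.*

It is convenient to reorder the sites. Let $z_p=e^{2i\pi p/N}$ and $\zeta=e^{2i\pi\gamma}$. If $\psi_p=f(z_p)$ with $f$ a polynomial of degree less than $N$, then $(S\psi)_p=f(\zeta z_p)$. We label the sites by $k=bp \bmod N$ and put $w_k=z_p^b=e^{2i\pi k/N}$. For $aN\equiv1$, the matrix $S$ multiplies the Fourier mode $w^\omega$ by

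$$
\sigma(\omega)=\kappa^{-\lfloor b\omega/N\rfloor},\tag{3}
$$

a staircase with $b$ equal jumps. The case $aN\equiv-1$ reduces to this one by complex conjugation and the reflection $k\to-k$, so we assume $aN\equiv1$. In the new labels, Eq. (1) gives $|S_{k0}|\ge\sin(\pi\nu)/N$ for all $k$, and $|S_{k0}|\ge b\sin(\pi\nu)/(\pi k)$ for $k\equiv1\pmod b$, $0<k<N$.

Now allow $|u_k|\le1$, and inject a wave at site $0$:

$$
\psi_0=1,\qquad \psi_k=u_k(S\psi)_k\quad(k\neq0).\tag{4}
$$

Define the reflection amplitude, the injected flux and the local density of states by

$$
\rho=(S\psi)_0,\qquad J=1-|\rho|^2,\qquad Y=\operatorname{Re}\frac{1+u_0\rho}{1-u_0\rho}=\frac{J}{|1-u_0\rho|^2}.
$$

A set $B$ of sites is *open* if $u_k=0$ on $B$. We write $J_B$ and $Y_B$ when $B$ is open and all other sites carry their random phases. Conditioning on these other phases is denoted by $\mathcal F_B$.

An arc $B=[x,y]$ is *separated* if $x$, $y-x$ and $N-y$ are all at least $N^\delta$, for a fixed $\delta>0$. Its scale, seen from site $0$, is

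$$
R_B=\frac{\ell(x)\,\ell(y)}{\ell(y-x)},\qquad \ell(k)=\frac N\pi\Big|\sin\frac{\pi k}N\Big| .
$$

It increases as $B$ shrinks, and $\frac12\min(\ell(x),\ell(y))\le R_B\le N^2$.

**Theorem 2.** *Fix $q\in\mathbb R$ and $\delta,A>0$, and then a large enough constant $M$. For separated arcs $B'\subset B$, the ratio $Z=Y_{B'}/Y_B$ satisfies*

$$
\mathbb E\big[Z^q;\ N^{-M}\le Z\le N^M\,\big|\,\mathcal F_B\big]=(1+o(1))\,(R_{B'}/R_B)^{-\Delta_q}.\tag{5}
$$

*This holds uniformly in the arcs and in the phases outside $B$, provided that $J_B\ge N^{-A}$ and that these phases avoid a set, independent of $u_0$, of probability at most $N^{-A}$. For $0<q<1$ the restriction on $Z$ can be dropped.*

In particular, when $R_{B'}/R_B\to e^{L}$, the variable $\ln Z$ becomes Gaussian with mean $-L/b$ and variance $2L/b$.

We use a few elementary properties of Eq. (4). Its determinant is a nonzero polynomial in the phases, so it almost surely has a unique solution. As a function of a single $u_k$, the solution is affine in

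$$
\psi_k=\frac{\alpha u_k}{1-\Sigma u_k}.
$$

Here $\alpha$ and $\Sigma$ are the amplitudes leaving site $k$ for unit injection at $0$ and at $k$, and unitarity gives $|\alpha|^2+|\Sigma|^2\le1$. Hence $\psi$ is holomorphic in $u_k$ on the closed disc, and $\mathbb E|\psi_k|^2\le1$. The function $Y$ is positive and harmonic in $u_k$, so

$$
\mathbb E[Y_{B'}\,|\,\mathcal F_B]\le Y_B\qquad(B'\subset B).\tag{6}
$$

This link between averaging and absorption goes back to Lloyd [13].

For any vector, let $j_k=|\psi_k|^2-|(S\psi)_k|^2$, so that $\sum_kj_k=0$. For the solution of (4), $j_0=J$, and $j_k=-(1-|u_k|^2)|(S\psi)_k|^2$ elsewhere. Thus $J_B=\sum_{k\in B}|(S\psi)_k|^2$. Subharmonicity gives $\mathbb E\ln J_B\ge\ln\sum_{k\in B}|S_{k0}|^2$, so the condition $J_B\ge N^{-A}$ fails with probability $O(1/A)$.

The proof of Theorem 2 rests on two properties of the $j_k$. The first is a family of conservation laws, which uses the equality of the jumps in (3). We set $d=N^{\delta/8}$, and call a quantity *negligible* if it is $O(N^{-K})\|\psi\|^2$ for every $K$. The letter $C$ denotes constants independent of $N$.

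**Lemma 1.** *Let $\Theta$ be analytic in the unit disc, with boundary real part $\eta$ satisfying $\|\eta^{(r)}\|_\infty\le C_rN(N/d)^r$ for all $r$. Suppose that $\psi$ vanishes within $d/2$ sites of the support of $\eta$. Then $\sum_kc(w_k)j_k$ is negligible, where $c=\operatorname{Re}(e^{-i\pi\nu}\Theta)$.*

*Proof.* Up to negligible errors, we may discard the frequencies of $\Theta$ and $\eta$ larger than $\Omega=N/(10b)$ in modulus. For each jump $l$ of $\sigma$, take a smooth function of $\omega/N$ equal to $1$ within $\Omega+1$ of the jump and to $0$ beyond $2\Omega$. Apply it to $\psi$ as a Fourier multiplier. Split the result $\phi_l=\phi_l^++\phi_l^-$ into the frequencies above and below the jump.

Multiplication by $\Theta$ raises frequencies by at most $\Omega$. For $0\le r\le\Omega$, the factor $\overline{\sigma(\omega+r)}\sigma(\omega)$ equals $\kappa$ if a jump is crossed, and $1$ otherwise. Therefore

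$$
-\sum_k\Theta(w_k)j_k=\langle S\psi,\Theta S\psi\rangle-\langle\psi,\Theta\psi\rangle=2(\kappa-1)\sum_l\langle\phi_l^+,\eta\,\phi_l^-\rangle .
$$

The kernel of a smooth multiplier decays faster than any power of the distance, so $\phi_l$ is negligible on the support of $\eta$. Up to a negligible error, $\langle\phi_l^+,\eta\phi_l^-\rangle$ thus equals $-\langle\phi_l^-,\eta\phi_l^-\rangle$, which is real. Since $e^{-i\pi\nu}(\kappa-1)$ is purely imaginary, the claim follows. ∎

The second property is an exact inequality. It uses $aN\equiv1$, and relies on the Cauchy form of (1), as does the analysis of the levels in Ref. [6].

**Lemma 2.** *If $\phi_x=(S\phi)_x=0$, then*

$$
\sum_{k\ne x}\cot\frac{\pi(k-x)}N\;j_k(\phi)\ \ge\ 0 .\tag{7}
$$

*Proof.* Let $f$ be the polynomial representing $\phi$, let $\bar f$ have the conjugate coefficients, and let $z_*$ be the point $z_p$ with label $x$. Consider

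$$
\frac{z^Nf(z)\bar f(1/z)}{(z^N-1)(z^N-\kappa)}\;\frac{w_x+z^b}{w_x-z^b}\;\frac{dz}z .
$$

This form is regular at $0$ and $\infty$. By hypothesis it is also regular at $z_*$ and $\zeta z_*$. The two poles $z_p$ and $\zeta z_p$ belonging to a site $k\ne x$ have total residue

$$
\frac{i\,j_k}{N(1-\kappa)}\cot\frac{\pi(k-x)}N .
$$

The remaining poles are $\zeta^lz_*$ with $2\le l\le b-1$. Since the residues sum to zero, the left side of (7) equals

$$
\frac{N\sin\pi\nu}{b}\sum_{l=2}^{b-1}\frac{|f(\zeta^lz_*)|^2}{\sin(\pi l\nu)\,\sin(\pi(l-1)\nu)}\ \ge0 .\qquad∎
$$

We now combine these properties to describe the wave entering a separated open arc $B=[x,y]$ at its end $x$. The last site may carry any value $|u_y|\le1$.

Let $x'$ and $y'$ be independent real variables with fixed smooth densities, rescaled to the intervals $[x+d,x+2d]$ and $[y-2d,y-d]$. An overline denotes their average. Define the vector

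$$
\mathbf t(\psi)=\big(\sqrt{g_k}\,(S\psi)_k\big)_{x\le k\le x+2d},\qquad g_k=\ell(x)^{2\nu}\;\overline{\ell(x'-k)^{-\nu}\,1_{k<x'}} .
$$

The weights do not depend on $y$, and $g_k\le C\ell(x)^{2\nu}d^{-\nu}$. Put $\epsilon=N^{-\delta/(20b)}$.

**Lemma 3.** *Fix $A_1$, and consider solutions of (4) with $\|\psi\|^2\le N^{A_1}$ and $J\ge N^{-A_1}$.*

*(a) One has $\|\mathbf t(\psi)\|^2=(1+o(\epsilon))\,R_B^{\nu}J$.*

*(b) Let $\psi,\psi'$ be two such solutions, with the same $x$ and the same phases on $[x-d^4,x-1]$, but possibly different $y$. Then*

$$
|\langle\mathbf t(\psi),\mathbf t(\psi')\rangle|=(1-o(\epsilon))\,\|\mathbf t(\psi)\|\,\|\mathbf t(\psi')\| .
$$

*Proof.* (a) We use the classical power-law solution of a scalar Riemann–Hilbert problem [14]. Let $h(w)$ be $(w-w_{y'})/(w-w_{x'})$, multiplied by the phase that makes it positive on the arc containing site $0$. It maps the disc onto the upper half-plane. Take $\Theta=i\,\overline{h^\nu}/\sin\pi\nu$, where the overline is the average over $x',y'$.

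The real part of $\Theta$ is supported in $[x+d,y-d]$. Angular derivatives can be transferred to the densities of $x'$ and $y'$, so Lemma 1 applies. The conserved weight is

$$
c_k=\overline{\big(\ell(k-y')/\ell(k-x')\big)^{\nu}\,1_{k\notin[x',y']}}\ \ge0 ,
$$

and $c_0J=\sum_{k\in B}c_k|j_k|$ up to a negligible error. Only sites within $2d$ of the ends of $B$ contribute.

With relative errors $O(d/N^\delta)$, we have $c_0=(\ell(y)/\ell(x))^\nu$, and $c_k=\ell(y-x)^\nu\ell(x)^{-2\nu}g_k$ near $x$. Near $y$,

$$
\frac{c_k}{c_0}\le C\Big(\frac{d\,\ell(x)}{\ell(y)\,\ell(y-x)}\Big)^\nu\le C\,(d/N^\delta)^\nu ,
$$

because $\ell(x)\le\ell(y)+\ell(y-x)$. As $\sum_{k\in B}|j_k|=J$, this proves (a).

(b) Repeat the argument with $x'$ spread over $[x+d^4,x+2d^4]$. All terms are nonnegative, so we obtain

$$
\ell(x)^{2\nu}\sum_{k=x}^{x+d^4}|(S\psi)_k|^2\le C\,d^{4\nu}\,\|\mathbf t(\psi)\|^2 .\tag{8}
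$$

Rescale $\psi$ and $\psi'$ so that their vectors $\mathbf t$ have unit norm. Choose $\phi=\alpha_1\psi+\alpha_2\psi'$ with $|\alpha_1|^2+|\alpha_2|^2=1$ and $(S\phi)_x=0$. Lemma 2 applies to $\phi$, and $\|\phi\|$ is bounded by a fixed power of $N$.

Next take a smooth $\eta$ supported on $[x+d^3,x+2d^3]$ and varying on the scale $d^3$. Require that $\int\eta\,d\theta/2\pi=1$, and that its first $K$ moments about the site $x$ vanish. By Lemma 1, the weight

$$
\tilde c(\theta)=\cot(\pi\nu)\,\eta(\theta)+\mathrm{p.v.}\!\int\cot\frac{\theta-\theta'}2\,\eta(\theta')\,\frac{d\theta'}{2\pi}
$$

is conserved for $\phi$. It is bounded by $CN/d^3$. By Taylor's formula, it differs from the weight in (7) by $O(Nd^{-K})$ at distances larger than $d^4$ from $x$.

Subtract this conservation law from (7). The $j_k(\phi)$ vanish on $[x-d^4,x]$ and equal $-|(S\phi)_k|^2$ on $[x,x+d^4]$. Hence

$$
\sum_{k=x+1}^{x+d^4}\cot\frac{\pi(k-x)}N\,|(S\phi)_k|^2\le\frac{CN}{d^3}\sum_{k=x}^{x+d^4}|(S\phi)_k|^2+O(Nd^{-K})\|\phi\|^2 .
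$$

The cotangent is at least $N/(Cd)$ for $k\le x+2d$. Taking $K$ large and using (8), we find

$$
\|\mathbf t(\phi)\|^2\le C\,d^{-\nu}\,d^{-2}\,d^{4\nu}\le Cd^{-1/2}.
$$

On the other hand, $\|\mathbf t(\phi)\|^2\ge1-|\langle\mathbf t(\psi),\mathbf t(\psi')\rangle|$. This proves (b). ∎

Lemma 3 says that $R^\nu Y$ is almost the squared modulus of one holomorphic function. Thus $Y$ and $\ln Y+\nu\ln R$ are both nearly martingales. As in Lévy's characterization of Brownian motion [15], this forces $\ln Y$ to be Gaussian.

*Proof of Theorem 2.* Let $B=[x,y]$ and $B'=[x_1,y_1]$. Generate each phase in $B\setminus B'$ as the exit point from the disc of a planar Brownian motion started at $0$. Run these motions one at a time, first for $k=y,y-1,\dots,y_1+1$, and then for $k=x,\dots,x_1-1$. The current scale $R$ refers to the arc formed by the open sites and the running site.

Let $\tilde\psi$ solve (4) for the reflected phases $u_{-k}$. Stop the process if $J$ falls to $N^{-A_1}$, or if $\|\psi\|^2+\|\tilde\psi\|^2$ reaches $N^{A_1}$. Let $T$ be this time, or the final time if there is no early stop. The exceptional set in the theorem is the set where the conditional mean of the final value of $\|\psi\|^2+\|\tilde\psi\|^2$ exceeds $2N^{A+1}$. By Markov's inequality its probability is at most $N^{-A}$.

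During the first stage, let $\mathbf e$ be the initial direction of $\mathbf t$, and set

$$
t=\frac{\langle\mathbf e,\mathbf t(\psi)\rangle}{1-u_0\rho},\qquad \xi=\ln\frac{|t|^2}{R^\nu Y}.
$$

By Lemma 3, $|\xi|\le\epsilon$ up to time $T$. Define

$$
\Phi_\pm=Y^q\,R^{\nu(\lambda_\pm\pm2\sqrt\epsilon)}\,e^{H_\pm(\xi)},
$$

$$
H_\pm(\xi)=\lambda_\pm\xi\pm\frac{\xi^2}{\sqrt\epsilon},\qquad \lambda_\pm=q(1-q)\pm C_q\sqrt\epsilon .
$$

Let $\partial$ be the derivative with respect to the running variable, and put $v=\partial\ln Y$. Since $Y$ is harmonic and $t$ is holomorphic and nonzero, $\partial\bar\partial\ln Y=-|v|^2$ and $\partial\bar\partial\xi=|v|^2$. Therefore

$$
\frac{\partial\bar\partial\Phi_\pm}{\Phi_\pm}=\big(H_\pm'-q(1-q)\big)|v|^2+2qH_\pm'\operatorname{Re}\big(\bar v\,\partial\xi\big)+\big(H_\pm'^2+H_\pm''\big)|\partial\xi|^2 .
$$

For large $N$, the first and last coefficients have sign $\pm$, and moduli at least $(C_q-2)\sqrt\epsilon$ and $1/\sqrt\epsilon$. For $C_q$ large, the whole expression has sign $\pm$.

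When we pass to the next site, $\nu\ln R$ increases and $\xi$ decreases by the same amount. Since $|H'_\pm-\lambda_\pm|\le2\sqrt\epsilon$, this raises $\Phi_+$ and lowers $\Phi_-$. So $\Phi_+$ is a bounded submartingale and $\Phi_-$ is a bounded supermartingale. Both equal $(1+o(1))Y^qR^{\Delta_q}$, because $\sqrt\epsilon\,\ln N\to0$.

The matrix $S$ is circulant, so its transpose is its reflection. Hence $\rho$, $J$ and $Y$ are unchanged when the phases are reflected, and so is $R$. The second stage is thus the first stage for $\tilde\psi$. Combining the two stages, for every real $q$,

$$
\mathbb E\big[Y_T^q\,R_T^{\Delta_q}\,\big|\,\mathcal F_B\big]=(1+o(1))\,Y_B^q\,R_B^{\Delta_q}.\tag{9}
$$

It remains to remove the stopping. By Doob's inequality, the norm threshold is reached with probability at most $2N^{A+1-A_1}$. If $J_T=N^{-A_1}$, then $Y_T\le N^{-A_1}$ for one of the two values $\pm u_0$, and $T$ does not depend on $u_0$. Equation (9) with $q=-1$, together with $Y_B\ge J_B/4$, bounds the probability of this event by $CN^{A+2-A_1}$.

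Equation (9) with exponent $2q$ and the Cauchy–Schwarz inequality now show that paths stopped early can be omitted from (9) when $A_1$ is large. On the other paths, the exponents $q\pm1$ show that values of $Z$ outside $[N^{-M},N^M]$ can be omitted when $M$ is large, independently of $A_1$. Finally, paths stopped early contribute at most $CN^{M|q|+A+2-A_1}$ to the left side of (5). Choosing $A_1$ after $M$ proves (5).

For $0<q<1$, Eq. (6) bounds the part removed by the restriction on $Z$ by $N^{-Mq}+N^{-M(1-q)}$. ∎

For $0<q<1$, the phases excluded in Theorem 2 are harmless. The average of $Y_B^q$ over $u_0$ is at most $1$, and at most a constant times a positive power of $J_B$. Let $F\ge0$ be $\mathcal F_B$-measurable and independent of $u_0$, with $\mathbb EF^r\le1$ for some $r>1$. By Hölder's inequality and (6), the excluded phases contribute $O(N^{-K})$ to $\mathbb E[FY_B^q]$ and to $\mathbb E[FY_{B'}^q]$, for any given $K$, once $A$ is large. We use this below without further mention.

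We now return to the eigenvectors of the closed map. For a function $F$ of the phases, let

$$
\mathbb E^*[F]=\mathbb E\sum_{\Lambda}F(\Lambda^{-1}u),
$$

where the sum runs over the eigenvalues of $U$. The matrix with phases $\Lambda^{-1}u$ has eigenvalue $1$. Write $m_k=|\Psi_k|^2$ for its eigenvector, and $m(B)=\sum_{k\in B}m_k$. By translation invariance, the left side of (2) is $\mathbb E^*[m_0^q]$.

Spectral averaging [16] states that the spectral measure at site $k$, averaged over $u_k$, is uniform on the circle. Hence

$$
\mathbb E^*[m_kF]=\mathbb E[F]\qquad\text{if $F$ does not depend on $u_k$.}\tag{10}
$$

The problem (4) with source at $k$ almost surely has a unique solution, with no zero component. So (10) also shows that, almost surely, the spectrum is simple and all $m_k$ are positive.

Unitarity of the $2\times2$ scattering matrix between the sites $0$ and $k$ gives $m_0/m_k=Y_{\{k\}}$. With (10) and (6), this yields $\mathbb E^*[m_0F]\le\mathbb E[Y_BF]$ for every $\mathcal F_B$-measurable $F\ge0$. For $0<s<1$, apply Hölder's inequality to the product $(m_0Y_B^{-s})^{1-s}\,(m(B)Y_B^{1-s})^s$. We obtain

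$$
\mathbb E^*\big[F\,m_0^{1-s}\,m(B)^s\big]\le|B|^s\,\mathbb E\big[F\,Y_B^{1-s}\big].\tag{11}
$$

**Lemma 4.** *Let $I$ be the whole circle, or an arc of length at most $N/2$, and let $k\in I$. Let $F\ge0$ be independent of the phases in $I$, with $\mathbb EF^r\le1$ for some $r>1$. For $0<s<1$ and every $K$,*

$$
\mathbb E^*\big[F\,m_k^{1-s}\,m(I)^s\big]\le N^{s-\Delta_s+o(1)}\,\mathbb EF+O(N^{-K}).\tag{12}
$$

*Proof.* Translate $k$ to $0$. Cut $I\setminus\{0\}$ into $O(\ln N)$ arcs, each lying on one side of $0$ at distances between $L$ and $2L$, with $L$ dyadic. By subadditivity of $m\mapsto m^s$, it suffices to treat each arc. The site $0$ itself contributes $\mathbb EF$, and by (11) an arc of at most $2N^\delta$ sites contributes at most $2N^\delta\,\mathbb EF$.

For a longer arc $B'$, let $B\subset I$ be its extension toward $0$, up to distance $N^\delta$. Then $R_B\le CN^\delta$ and $R_{B'}\ge L/C$. Averaging over $u_0$ gives $\mathbb E[FY_B^{1-s}]\le\mathbb EF$. Theorem 2 and Eq. (11) therefore bound the contribution of $B'$ by $CN^\delta L^{s-\Delta_s}\,\mathbb EF+O(N^{-K})$. We conclude because $s>\Delta_s$ and $\delta$ is arbitrary. ∎

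*Proof of Theorem 1.* The cases $q=0$ and $q=1$ are immediate, so let $0<q<1$. Lemma 4 with $F=1$, $s=1-q$ and $I$ the whole circle gives

$$
\mathbb E^*[m_0^q]\le N^{1-q-\Delta_q+o(1)},
$$

which is the upper bound in (2).

For the lower bound, let $B=[N/3,2N/3]$ and $B_1=[N^\delta,N-N^\delta]$. By subharmonicity,

$$
\mathbb EY_{B_1}^q\ge4^{-q}\Big(\sum_{k\in B_1}|S_{k0}|^2\Big)^q\ge N^{-2\delta}/C .
$$

Theorem 2 for the pair $B\subset B_1$ then gives, since $\delta$ is arbitrary,

$$
\mathbb EY_B^q\ge N^{-\Delta_q-o(1)}.\tag{13}
$$

We next choose a site of $B$ according to its intensity, as in the theory of multiplicative cascades [17]. By (10), the formula

$$
\mathbb Q[G]=\frac1{|B|\,\mathbb EY_B^q}\sum_{k\in B}\mathbb E^*\big[Y_B^q\,m_k\,G\big]
$$

defines a probability measure on pairs $(k,u)$. Put $V=Y_{\{k\}}/Y_B$ and $W=m(B)/m_k$, so that $m_0/m(B)=Y_BV/W$. Since $m(B)\le1$,

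$$
\mathbb E^*[m_0^q]\ge\mathbb E^*\big[m_0^q\,m(B)^{1-q}\big]=|B|\;\mathbb EY_B^q\;\,\mathbb Q\big[(V/W)^q\big].\tag{14}
$$

For $0<s<1$ we claim that

$$
\mathbb Q[W^s]\le N^{s-\Delta_s+o(1)},\qquad \mathbb Q[V^s]\ge N^{-\Delta_s-o(1)}.\tag{15}
$$

The first bound is Lemma 4 with $I=B$ and $F=Y_B^q$.

For the second, partition $B$ into separated arcs $B'$ of at most $3N^\delta$ sites. When $B'$ is open, $Y_{B'}=\sum_{k\in B'}|a_k|^2$ with $a_k=(S\psi)_k/(1-u_0\rho)$. When the other sites of $B'$ receive their phases, $|a_k|^2$ becomes $Y_{\{k\}}$. In each of these phases, $a_k$ is a rational function with no pole in the open disc. Subharmonicity therefore gives

$$
\sum_{k\in B'}\mathbb E\big[Y_{\{k\}}^s\,\big|\,\mathcal F_{B'}\big]\ge\sum_{k\in B'}|a_k|^{2s}\ge Y_{B'}^s .
$$

As $R_{B'}/R_B\le CN$, Theorem 2 yields $\mathbb Q[V^s]\ge N^{-\delta-\Delta_s}/C$. This proves (15).

Finally take $s$ small and $s'=sq/(q-s)$. Hölder's inequality and (15) give

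$$
\mathbb Q\big[(V/W)^q\big]\ge\mathbb Q[V^s]^{q/s}\;\mathbb Q[W^{s'}]^{-q/s'}\ge N^{-q-q(s'-s)/b-o(1)} .
$$

Insert this and (13) into (14), and let $s\to0$. The result is $\mathbb E^*[m_0^q]\ge N^{1-q-\Delta_q-o(1)}$, which completes the proof. ∎

Theorem 1 also determines the central part of the singularity spectrum. The Legendre transform of $\tau_q=(q-1)(1-q/b)$ is

$$
f(\alpha)=1-\frac b4\Big(\alpha-1-\frac1b\Big)^2,\qquad 1-\frac1b\le\alpha\le1+\frac1b .
$$

The parabola proposed in Ref. [8] is therefore exact from its maximum down to the point where $f(\alpha)=\alpha$. The right derivative of $D_q$ at $q=0$ is exactly $-1/b$. The limit of $D_q$ as $q\to1^-$ is $1-1/b$, the value predicted by the conjecture of Ref. [11].

The symmetry $\Delta_q=\Delta_{1-q}$ of Ref. [18] holds exactly for the eigenvector moments on $[0,1]$, and for the ratios in Theorem 2 at all $q$. The violations found numerically for this map [8,10], see also [19], can thus persist at large $N$ only outside that interval.

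In conclusion, the law $D_q=1-q/b$ is an exact property of the semi-Poisson intermediate map for $0\le q\le1$ and every denominator $b$. It has two causes. The $b$ equal jumps of the propagator fix the exponent $1/b$ of the flux profile, and the condition $aN\equiv\pm1$ leaves a single channel to carry that flux.

We have not obtained the eigenvector moments outside $[0,1]$, in particular $D_2$. For $q>1$, passing from Theorem 2 to normalized eigenvectors requires a bound on the probability of an unusually small norm. The other residues of $aN$, where Lemma 2 no longer applies, and the ensemble with symmetric phases are also not covered. It would be interesting to know whether the same mechanism operates in pseudo-integrable billiards.

---

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **59**, R1315 (1999).

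[3] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B **50**, 7526 (1994); J.-S. Caux, Phys. Rev. Lett. **81**, 4196 (1998).

[4] R. Bondesan, D. Wieczorek and M. R. Zirnbauer, Nucl. Phys. B **918**, 52 (2017); S. Mu, A. A. Saberi and M. R. Zirnbauer, arXiv:2606.21679.

[5] O. Giraud, J. Marklof and S. O'Keefe, J. Phys. A **37**, L303 (2004).

[6] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **93**, 254102 (2004).

[7] E. Bogomolny, R. Dubertrand and C. Schmit, Nonlinearity **22**, 2101 (2009); E. Bogomolny, arXiv:2202.11184.

[8] J. Martin, O. Giraud and B. Georgeot, Phys. Rev. E **77**, 035201(R) (2008).

[9] J. T. Chalker, V. E. Kravtsov and I. V. Lerner, JETP Lett. **64**, 386 (1996).

[10] J. Martin, I. García-Mata, O. Giraud and B. Georgeot, Phys. Rev. E **82**, 046206 (2010).

[11] E. Bogomolny and O. Giraud, Phys. Rev. Lett. **106**, 044101 (2011).

[12] E. Bogomolny and O. Giraud, Phys. Rev. E **84**, 036212 (2011); **85**, 046208 (2012).

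[13] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[14] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953).

[15] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, Berlin, 1999).

[16] B. Simon, *Orthogonal Polynomials on the Unit Circle* (AMS, Providence, 2005).

[17] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[18] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. **97**, 046803 (2006).

[19] A. M. Bilen, B. Georgeot, O. Giraud, G. Lemarié and I. García-Mata, Phys. Rev. Research **3**, L022023 (2021).
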